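\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof that GT-varieties are aCM]{A short proof of the arithmetic Cohen-Macaulayness of GT-varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset GL(n+1,k)$ be a diagonal cyclic group of order $d$ and let $X_d$ be the projective variety parameterized by its invariant monomials of degree $d$. Colarte, Mezzetti and Mir\'o-Roig deduced from the theorems of Erd\H{o}s-Ginzburg-Ziv and Hochster-Eagon that $X_d$ is arithmetically Cohen-Macaulay. We give a self-contained proof, less than a page long, which uses neither theorem and treats all $d$ at once. It rests on comparing one coefficient in a product of linear forms. The key lemma holds for arbitrary invertible matrices, so the result extends to every finite linear group in characteristic zero, and the Erd\H{o}s-Ginzburg-Ziv theorem comes out as a corollary. We also give a short proof for the family of non-normal surfaces studied by the same authors.
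\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

The ideal $(x_0^3,x_1^3,x_2^3,x_0x_1x_2)$ goes back to Togliatti's work \cite{T} of 1946 on surfaces satisfying a Laplace equation. In 2013, Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} related such equations to the failure of the weak Lefschetz property, and the ideals that arise in this way are known as {\em Togliatti systems}. The four monomials above are the cubic invariant monomials of a group of order $3$. This observation led to the $GT$-systems of \cite{MM}, and to the following varieties.

Let $2\leq n<d$ and $0\leq\alpha_0\leq\cdots\leq\alpha_n<d$ be integers with $GCD(\alpha_0,\dots,\alpha_n,d)=1$, and let $e$ be a primitive $d$th root of unity. The matrix $diag(e^{\alpha_0},\dots,e^{\alpha_n})$ generates a group $\Lambda$ of order $d$. Its invariant monomials $m_1,\dots,m_{\mu_d}$ of degree $d$ generate an ideal $I_d$. Since they include $x_0^d,\dots,x_n^d$, they define a morphism $\PP^n\to\PP^{\mu_d-1}$, whose image we call $X_d$. The main result of Colarte, Mezzetti and Mir\'o-Roig \cite[Theorem 3.3]{CMM} is that $X_d$ is a toric arithmetically Cohen-Macaulay (aCM) variety. It settles a case of Gr\"obner's problem \cite{G} on projections of Veronese varieties.

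The difficult step is to show that $m_1,\dots,m_{\mu_d}$ generate all invariants of degree divisible by $d$. In \cite{CMM}, and earlier in the work of Kannan, Pattanayak and Sardar \cite{KPS}, this is taken from the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}. The usual proofs of that theorem have two stages: the prime case, obtained for instance from the Cauchy-Davenport or the Chevalley-Warning theorem, and an induction on the prime factors of $d$ (see \cite{AD}). Other proofs start from an addition theorem for abelian groups (see \cite{Yu}). A toric argument avoiding \cite{EGZ} is proposed in \cite{KP}, but we have not been able to justify the reduction to non-positive coordinates in the proof of its Lemma 1.1. Once generation is known, \cite{CMM} concludes with the theorem of Hochster and Eagon \cite{HE}.

Here we prove the theorem from scratch (Theorem \ref{thm:main}). The whole zero-sum argument is replaced by Lemma \ref{lem:key}: for any invertible matrices $g_1,\dots,g_d$, the products $g_1(L)\cdots g_d(L)$, with $L$ a linear form, generate an ideal containing all forms of degree $2d-1$. Its proof needs only that $a-b$ divides $a^j-b^j$ and that powers of linear forms span. Prime numbers and sumsets do not appear, and there is no case distinction. When the $g_i$ run through $\Lambda$ the products are invariant, and generation follows. Division of the exponents by $d$ then shows that the coordinate ring is free over $k[x_0^d,\dots,x_n^d]$.

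The individual ingredients are old. Products over an orbit are a classical source of invariants, and in \cite[Corollary 3.4]{CMM} one such product witnesses the failure of the weak Lefschetz property. The comparison of coefficients in Lemma \ref{lem:key} is the Dedekind-Mertens argument (see \cite{HH}) for a linear factor. The free basis is the standard one for invariants of a diagonal group (see \cite{S}). Our contribution is Lemma \ref{lem:key} and its use in place of \cite{EGZ}.

Because the lemma does not ask the matrices to commute, it also gives more. In \cite{KPS} it is asked whether $\PP^n/G$ is projectively normal with respect to the descent of $\mathcal O(|G|)$ for a finite group $G$, and this is proved for solvable groups and reflection groups whose order is invertible in the field. We obtain it for all finite groups in characteristic zero (Theorem \ref{thm:finite}), a case that we have not found in the literature.

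\vspace{0.3cm}
The paper is arranged as follows. Section \ref{sec:prelim} fixes terminology and records a fact from linear algebra. Section \ref{sec:main} contains the proof of the main theorem. The remaining sections are complements and are not needed for it. Section \ref{sec:finite} treats arbitrary finite groups and recovers the Erd\H{o}s-Ginzburg-Ziv theorem. Section \ref{sec:surfaces} gives a short proof of the other Cohen-Macaulayness result of \cite{CMM}, its Theorem 5.10.

\vskip 4mm \noindent {\bf Notation.} As in \cite{CMM}, the field $k$ is algebraically closed of characteristic zero. We write $R=k[x_0,\dots,x_n]$, and $R_j$ for the space of forms of degree $j$. Matrices in $GL(n+1,k)$ act on $R$ by linear substitution, and $R^G_j$ is the space of forms of degree $j$ fixed by a group $G$.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Cohen-Macaulay rings and GT-varieties}
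A finitely generated positively graded $k$-algebra $A$ is {\em Cohen-Macaulay} (CM) if it has a regular sequence of $\dim A$ homogeneous elements of positive degree. If $A$ is a free module of finite rank over a polynomial subring with homogeneous variables, these variables form such a sequence.

A projective variety is {\em aCM} if its homogeneous coordinate ring is CM. For the variety parameterized by forms $F_1,\dots,F_r$ of equal degree, this ring is $k[F_1,\dots,F_r]$. When $\mu_d\leq\binom{n+d-1}{n-1}$, the variety $X_d$ is called a {\em $GT$-variety with group $\Lambda$}. We shall not need this inequality.

\subsection{Coefficients and powers of linear forms}

\begin{lemma}\label{lem:coeff}
\begin{itemize}
\item[(i)] Let $W\subset R$ be a vector subspace and $F\in R[z_0,\dots,z_s]$. If $F(c)\in W$ for all $c\in k^{s+1}$, then every coefficient of $F$ lies in $W$.
\item[(ii)] The powers $U^j$, $U\in R_1$, span $R_j$.
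\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply to the coefficients any linear functional vanishing on $W$. The resulting polynomial vanishes on $k^{s+1}$, so it is zero. (ii) Apply (i) to $(z_0x_0+\cdots+z_nx_n)^j$, whose coefficients are nonzero multiples of all the monomials of degree $j$.
\end{proof}

\section{The arithmetic Cohen-Macaulayness of $X_d$.}\label{sec:main}

We begin with the key lemma, in which no group appears.

\begin{lemma}\label{lem:key}
Let $g_1,\dots,g_d\in GL(n+1,k)$. For $1\leq j\leq d$, let $J_j\subset R$ be the ideal generated by the products $g_1(L)\cdots g_j(L)$, $L\in R_1$. Then $R_{2j-1}\subset J_j$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Let $j\geq2$. For $L,U\in R_1$, put
$$Q(z)=g_1(L-zU)\cdots g_{j-1}(L-zU),$$
a polynomial in $z$ of degree less than $j$. For every $z\in k$, the product $(g_j(L)-zg_j(U))\,Q(z)$ is a generator of $J_j$, so $J_j$ contains its multiple
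$$\big(g_j(L)^j-z^jg_j(U)^j\big)\,Q(z).$$
Taking the coefficient of $z^j$ (Lemma \ref{lem:coeff}(i)), we get
$$g_j(U)^j\cdot g_1(L)\cdots g_{j-1}(L)\in J_j.$$
As $U$ and $L$ vary, the powers $g_j(U)^j$ span $R_j$ (Lemma \ref{lem:coeff}(ii)), and the forms $g_1(L)\cdots g_{j-1}(L)$, of degree $j-1$, generate $J_{j-1}$. Hence $J_j$ contains the component of degree $2j-1$ of $J_{j-1}$. By induction, this component is all of $R_{2j-1}$.
\end{proof}

\begin{theorem}\label{thm:main}
The homogeneous coordinate ring $A=k[m_1,\dots,m_{\mu_d}]$ of $X_d$ equals $\bigoplus_{t\geq0}R^\Lambda_{td}$, and it is a free module of finite rank over $k[x_0^d,\dots,x_n^d]$. In particular, $X_d$ is a toric aCM variety.
\end{theorem}

\begin{proof}
Since $\Lambda$ is diagonal, its invariants are spanned by invariant monomials. Apply Lemma \ref{lem:key} to the $d$ elements of $\Lambda$. Each product $\prod_{g\in\Lambda}g(L)$ is an invariant of degree $d$, so it lies in $I_d$. Therefore every monomial of degree at least $2d-1$ is divisible by some $m_i$. An invariant monomial of degree $td$, $t\geq2$, is thus the product of some $m_i$ and an invariant monomial of degree $(t-1)d$. By induction on $t$, we get $A=\bigoplus_{t\geq0}R^\Lambda_{td}$.

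In other words, the monomials $x_0^{a_0}\cdots x_n^{a_n}$ with
$$a_0+\cdots+a_n\equiv\alpha_0a_0+\cdots+\alpha_na_n\equiv0\pmod d$$
form a vector space basis of $A$. These conditions depend only on the $a_i$ modulo $d$. Dividing each $a_i$ by $d$ with remainder, we see that the solutions with all $a_i<d$ give a basis of $A$ over $k[x_0^d,\dots,x_n^d]$. So $A$ is CM. Finally, $X_d$ is toric because its parameterization is monomial.
\end{proof}

\begin{corollary}
Every $GT$-variety with group $\Lambda$ is aCM. \qed
\end{corollary}

\begin{example}\rm
Take $d=3$ and $\Lambda=\langle diag(1,e,e^2)\rangle$. For $L=ax_0+bx_1+cx_2$ we have
$$\prod_{g\in\Lambda}g(L)=a^3x_0^3+b^3x_1^3+c^3x_2^3-3abc\,x_0x_1x_2,$$
so $J_3=I_3$ is Togliatti's ideal. It contains $R_5$ but not $x_0^2x_1^2$, so the degree in Lemma \ref{lem:key} cannot be lowered. The basis of $A$ over $k[x_0^3,x_1^3,x_2^3]$ is $1$, $x_0x_1x_2$, $x_0^2x_1^2x_2^2$.
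\end{example}

\section{Arbitrary finite groups and zero sums.}\label{sec:finite}

$GT$-varieties with a non-abelian group were introduced in \cite{CMMS}. Lemma \ref{lem:key} applies to them without change. Since there is no longer a monomial basis, in the next theorem we quote the following result: in characteristic zero, the ring of invariants of a finite subgroup of $GL(n+1,k)$ is normal and CM (see \cite[Proposition 13]{HE} and \cite{S}).

\begin{theorem}\label{thm:finite}
Let $G\subset GL(n+1,k)$ be any finite group, of order $d$. Then $R^G_d$ generates the algebra $\bigoplus_{t\geq0}R^G_{td}$. The forms in $R^G_d$ define a morphism on $\PP^n$ whose image is projectively normal and aCM.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:key}, applied to the elements of $G$, the ideal generated by $R^G_d$ contains $R_{2d-1}$. In particular these forms have no common zero in $\PP^n$. Any $F\in R^G_{td}$ with $t\geq2$ can be written $F=\sum_iF_iH_i$, with $F_i\in R^G_d$ and $H_i\in R_{(t-1)d}$. Averaging over $G$, we may take the $H_i$ invariant, and the first assertion follows by induction on $t$. So the coordinate ring of the image is $\bigoplus_{t\geq0}R^G_{td}$. This is the ring of invariants of the finite group generated by $G$ and the scalar matrix $e\cdot Id$, hence it is normal and CM.
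\end{proof}

The zero-sum theorem used in \cite{CMM} and \cite{KPS} now follows from the lemma.

\begin{corollary}[Erd\H{o}s, Ginzburg and Ziv]\label{cor:egz}
Any sequence $\beta_0,\dots,\beta_{2d-2}$ of integers has $d$ terms whose sum is divisible by $d$.
\end{corollary}

\begin{proof}
Let $n=2d-2$, $g=diag(e^{\beta_0},\dots,e^{\beta_n})$ and $g_i=g^i$ for $1\leq i\leq d$. The generators of $J_d$ are fixed by $g$, so they are linear combinations of $g$-invariant monomials of degree $d$. By Lemma \ref{lem:key}, one of these monomials divides $x_0\cdots x_n$. Its variables index the required terms.
\end{proof}

\begin{remark}\rm
The coefficients of the squarefree monomials in $\prod_ig^i(x_0+\cdots+x_n)$ are the $d\times d$ permanents of the matrix $(e^{i\beta_l})$. So Corollary \ref{cor:egz} can also be derived from the main theorem of the recent preprint \cite{WP}: in characteristic zero, a matrix with $r$ rows has a nonzero $r\times r$ permanent if, for each $1\leq s\leq r$, any $s$ rows have nonzero entries in at least $2s-1$ columns.
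\end{remark}

\section{A family of non-normal aCM surfaces.}\label{sec:surfaces}

Let $n=2$ and $t\geq1$. The semigroup ring $k[H_{3t}]$ of \cite[Section 5]{CMM} is the three-dimensional algebra generated by the monomials
$$(x_0x_1x_2)^{t-s}x_i^{3s},\qquad 0\leq s\leq t,\quad i=0,1,2.$$
For $t>1$ it is not normal, so the results above do not apply. In \cite[Theorem 5.10]{CMM} it is shown to be CM by checking, case by case, a criterion of Goto-Suzuki-Watanabe and Trung. We exhibit a regular sequence instead.

\begin{theorem}
The elements $T=(x_0x_1x_2)^t$, $x_0^{3t}-x_1^{3t}$, $x_0^{3t}-x_2^{3t}$ form a regular sequence in $B=k[H_{3t}]$. Hence $B$ is CM.
\end{theorem}

\begin{proof}
Put $u_i=x_i^3/(x_0x_1x_2)$. Then $u_0u_1u_2=1$, and the generators of $B$ are the $Tu_i^s$, $0\leq s\leq t$. For $p=(p_0,p_1,p_2)\in\ZZ^3_{\geq0}$, set
$$c(p)=\sum_i\lceil p_i/t\rceil,\qquad b_p=T^{c(p)}u_0^{p_0}u_1^{p_1}u_2^{p_2}.$$
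The products of $f$ generators are exactly the $T^{f-c(p)}b_p$ with $c(p)\leq f$.

If $p_0p_1p_2\neq0$, subtract $\min_ip_i$ from each entry of $p$ to obtain $p'$. This preserves $u_0^{p_0}u_1^{p_1}u_2^{p_2}$ and strictly lowers $c(p)$, so $b_p=T^qb_{p'}$ with $q\geq1$. Hence the monomials $T^qb_p$ with $q\geq0$ and $p_0p_1p_2=0$ span $B$. They are distinct: the differences between the exponents of the $x_i$ determine $p$, and the degree then determines $q$. It follows that
$$\psi\colon k[y_0,y_1,y_2]/(y_0y_1y_2)\to B/TB,\qquad y_0^{p_0}y_1^{p_1}y_2^{p_2}\mapsto b_p,$$
is a well-defined isomorphism of vector spaces.

Multiplying $b_p$ by $x_i^{3t}=Tu_i^t$ adds $t$ to $p_i$, so $\psi(y_i^th)=x_i^{3t}\psi(h)$ for all $h$. The forms $y_0y_1y_2$, $y_0^t-y_1^t$, $y_0^t-y_2^t$ have no common zero in $\PP^2$, so they are a regular sequence. Therefore $x_0^{3t}-x_1^{3t}$, $x_0^{3t}-x_2^{3t}$ is regular on $B/TB$. As $B$ is a domain, $T$ is a nonzerodivisor, and the theorem follows.
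\end{proof}

\end{document}
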